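\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Hadamard products of linear spaces with repeated factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Bernstein's conjecture on the algebraic matroid of a Hadamard product of linear spaces for any number of factors with a common matroid. For unrelated factors the conjecture is known to be false. We also determine the matroid when the factors have two matroids, each used at most twice. Both results follow from theorems on flags of flats that hold for all matroids, representable or not. The proofs use Bergman fans, and the second compares an analogue of a direction network with its turned copy.
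\end{abstract}

\section{Introduction}
The \emph{Hadamard product} $L_1\star\cdots\star L_d$ of linear spaces $L_i\subseteq K^E$ is the Zariski closure of the set of coordinatewise products $z_1\cdots z_d$ with $z_i\in L_i$. Its \emph{algebraic matroid} records which sets of coordinates satisfy no polynomial relation. With two factors, this includes the rigidity of planar frameworks, because a squared distance in the plane is a product of two linear forms. Bernstein \cite{B} described the matroid of any two factors by a sparsity count and conjectured the analogous count for every $d$. Antolini, Dewar and Tanigawa \cite{ADT} showed that the conjecture already fails for $d=3$.

Their counterexamples multiply spaces with different matroids. The case of the powers $L\star\cdots\star L$ has, as far as we know, remained open for every $d\ge3$. In this paper we settle it, over every field. We also solve the three-factor problem whenever two of the three matroids agree.

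\subsection{The algebraic setup and combinatorial model}
The field $K$ is algebraically closed, of any characteristic, and $E$ is a nonempty finite set. A set $I\subseteq E$ is \emph{independent} for an irreducible variety in $K^E$ if the projection of the variety to $K^I$ is dense. For a linear space, this gives the usual matroid of its coordinate functions. We assume that no factor lies in a coordinate hyperplane, and all our matroids are loopless.

Let $f$ be a nondecreasing, submodular, integer-valued function on the subsets of $E$. In the \emph{induced matroid} $\M(f)$, a set $I$ is independent when $|F|\le f(F)$ for all nonempty $F\subseteq I$. Bernstein's conjecture says that, if the factors have rank functions $r_1,\dots,r_d$, then their product has the matroid $\M(r_1+\cdots+r_d-d+1)$.

For a matroid $M$ with rank function $r$, put $M^{(d)}=\M(dr-d+1)$. Its rank function is the Dilworth truncation
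\begin{equation}\label{eq:rank}
r^{(d)}(F)=\min\sum_j\bigl(d\,r(F_j)-d+1\bigr),
\end{equation}
where the minimum is over all partitions of $F$ into nonempty sets $F_j$ \cite[Chapter 48]{S}. Note that $M^{(1)}=M$.

\subsection{Main Theorems}
Our first result is the conjecture for equal matroids.

\begin{theorem}\label{th:power}
If $L_1,\dots,L_d\subseteq K^E$ all have the matroid $M$, then the algebraic matroid of $L_1\star\cdots\star L_d$ is $M^{(d)}$. In particular, the product has dimension $r^{(d)}(E)$.
\end{theorem}

When two matroids are present, the count must be applied in two stages.

\begin{theorem}\label{th:two}
Let $a,b\in\{1,2\}$. A Hadamard product of $a$ linear spaces with matroid $M$ and $b$ linear spaces with matroid $N$ has the algebraic matroid $\M\bigl(r_M^{(a)}+r_N^{(b)}-1\bigr)$.
\end{theorem}

The case $a=b=1$ is Bernstein's theorem. The case $a=2$, $b=1$ shows that the two-stage upper bound of \cite{ADT} is exact when two of the three matroids agree, and it determines the matroid in the first counterexample of that paper. The second counterexample of \cite{ADT} shows that the bound can be strict when all three differ. Dilworth truncations can be evaluated in deterministic polynomial time from a rank oracle \cite[Chapter 48]{S}, so both theorems give efficient algorithms.

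For graphs, Theorem \ref{th:power} extends the Maxwell--Laman Theorem \cite{L,PG} to every dimension, for a non-Euclidean measurement. A \emph{box framework} places the vertices of a graph in $\R^d$. Each edge fixes the volume of the axis-parallel box that has its endpoints as opposite corners.

\begin{theorem}\label{th:box}
A generic box framework in $\R^d$ with $n\ge2$ vertices and $m$ edges is minimally infinitesimally rigid if and only if $m=dn-2d+1$ and every subgraph with $n'$ vertices and $m'\ge1$ edges has $m'\le dn'-2d+1$.
\end{theorem}

\subsection{Flags and direction networks}
A \emph{flag} $\F$ of a matroid is a maximal chain of nonempty flats. Let $V_\F\subseteq\R^E$ be the span of their indicator vectors. Given matroids $M_1,\dots,M_d$ on $E$, a \emph{flag sum} is a subspace
\[
W=V_{\F_1}+\cdots+V_{\F_d},
\]
where $\F_i$ is a flag of $M_i$. We call $I\subseteq E$ \emph{spanned} if some flag sum projects onto $\R^I$. The theorems above reduce to the following two, in which the matroids need not be representable.

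\begin{theorem}\label{th:flag}
The sets spanned for $d$ copies of a matroid $M$ are exactly the independent sets of $M^{(d)}$.
\end{theorem}

\begin{theorem}\label{th:flagtwo}
Let $a,b\in\{1,2\}$. The sets spanned for $a$ copies of $M$ and $b$ copies of $N$ are exactly the independent sets of $\M\bigl(r_M^{(a)}+r_N^{(b)}-1\bigr)$.
\end{theorem}

The use of a direction network in Section \ref{sec:two} draws on the treatment of reflection frameworks by Malestein and Theran \cite{MT}. A direction network prescribes the directions of the edges of a graph. Turning all the directions through $\pi/2$ gives the equations for infinitesimal motions. In the reflection case the turn is not a symmetry of the problem. So \cite{MT} studies the network and its turned copy together, as a \emph{special pair}, and keeps track of the subgraphs that collapse.

A similar pair appears here. Write the edge vectors of a degenerating planar framework in the coordinates $x\pm\sqrt{-1}\,y$, and let $\alpha$ and $\beta$ be the orders of vanishing of the two coordinates. Both lie in the Bergman fan of the graph. Fixed lengths give $\alpha+\beta=0$, and fixed directions give $\alpha-\beta=0$. The turn $\beta\mapsto-\beta$ exchanges these conditions, but it does not preserve the fan.

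Our main step, Proposition \ref{prop:turn}, applies to any number of factors. It says that if the rank is deficient, then after a maximal relaxation of the constraints all the turned networks have the same realizations. A realization in which every factor collapses the same set can then be moved from the direction network to the length network. Rebuilding the flags inside the collapsed set gives a contradiction.

\subsection{Related work}
The direction network method goes back to Whiteley; see \cite{W}. The tropical approach to planar rigidity is due to Capco, Gallet, Grasegger, Koutschan, Lubbes and Schicho \cite{C} and to Bernstein and Krone \cite{BK}. The reduction of Hadamard products to flags is from \cite{B}, which also contains the case $d=2$ of Theorem \ref{th:power}. Bocci, Carlini and Kileel \cite{BCK} studied powers of lines and products of general linear spaces. A proof of Bernstein's formula for generic factors is in \cite{ADT}.

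Draisma, Rau and Yuen \cite{DRY} showed that every drop in the dimension of an amoeba is explained by a subtorus. Proposition \ref{prop:turn} is a combinatorial relative of their theorem. Draisma, Eggleston, Pendavingh, Rau and Yuen \cite{DEPRY} deduced that the amoeba of a linear space has dimension $r^{(2)}(E)$.

A non-representable matroid has no variety, so arguments from irreducibility are unavailable. We replace them with the Hodge theory of matroids \cite{AHK,ADH}. The way we use it is the classical one: two orthogonal isotropic classes are proportional. Libgober and Yuzvinsky \cite{LY} used a related semidefiniteness argument for resonance varieties.

\subsection{Notations and terminology}
We write $m=|E|$, and $r$ for $r(E)$ when no confusion is possible. The indicator vector of $F$ is $\one_F$, and $\one=\one_E$. We regard $\R^F$ as a subspace of $\R^E$. Products and minima of vectors are taken coordinatewise. The \emph{upper level sets} of $x\in\R^E$ are the nonempty sets $\{e:x_e\ge t\}$. A subspace is \emph{rational} if it is spanned by rational vectors.

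\section{Flags and Bergman fans}\label{sec:flags}
This section collects the elementary facts about flags that we need.

\subsection{Bergman fans}
For a flag $\F$, let $\sigma_\F$ be the set of vectors whose upper level sets all belong to $\F$. This is a rational polyhedral cone that contains $\R\one$ and spans $V_\F$. The space $V_\F$ has dimension $r$. It consists of the vectors that are constant on each difference of consecutive members of $\F\cup\{\emptyset\}$.

The \emph{Bergman fan} $\Sigma(M)$ is the union of the cones $\sigma_\F$. It consists of all vectors whose upper level sets are flats. Since flats are closed under intersection, $\Sigma(M)$ is closed under coordinatewise minimum.

A flag of a direct sum $M_1\oplus\cdots\oplus M_d$ is a shuffle of flags $\F_1,\dots,\F_d$ of the summands. Every such shuffle has span $V_{\F_1}\times\cdots\times V_{\F_d}$, and the cones of the shuffles together fill $\sigma_{\F_1}\times\cdots\times\sigma_{\F_d}$. For direct sums we therefore work with these product cones.

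\subsection{Restriction and replacement}
\begin{lemma}\label{lem:trace}
Let $\emptyset\ne A\subseteq E$. The projection of each $V_\F$ to $\R^A$ lies in the span of a flag of $M|A$. Conversely, the span of every flag of $M|A$ is such a projection.
\end{lemma}
\begin{proof}
The intersections of the members of $\F$ with $A$ form a chain of flats of $M|A$, and its nonempty members extend to a flag. Conversely, take a flag of $M|A$ and extend the chain of its closures to a flag of $M$. The intersections with $A$ form a chain that contains the given flag. By maximality, its nonempty members are exactly that flag.
\end{proof}

Thus $I$ is spanned for $M_1,\dots,M_d$ if and only if it is spanned for their restrictions to $I$.

\begin{lemma}\label{lem:replace}
Let $W$ be the sum of flags $\F_1,\dots,\F_d$ that all contain $F$. If $F$ is spanned, then some flag sum contains $W+\R^F$.
\end{lemma}
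\begin{proof}
Choose flags of the matroids $M_i|F$ whose spans add up to $\R^F$. Their members are flats of $M_i$, because $F$ is. Substitute them for the parts of the $\F_i$ below $F$. The new flag sum contains $\R^F$ and the indicator vectors of all the old flats above $F$.
\end{proof}

\subsection{Proof that Theorems \ref{th:flag} and \ref{th:flagtwo} imply Theorems \ref{th:power} and \ref{th:two}}\label{sec:trop}
Give $K$ the trivial valuation. We use three standard facts \cite[Theorem 4.1.11, Corollary 3.2.13, Theorem 3.3.5]{MS}:
\begin{itemize}
\item The tropicalization of a linear space is the Bergman fan of its matroid.
\item Tropicalization commutes with monomial maps.
\item Tropicalization preserves the dimension of an irreducible subvariety of a torus.
\end{itemize}
Let $L_i$ have the matroid $M_i$, and let $\emptyset\neq I\subseteq E$. The closure of the projection of $L_1\star\cdots\star L_d$ to $K^I$ is the Hadamard product of the projections of the $L_i$. Its tropicalization is the Minkowski sum $\Sigma(M_1|I)+\cdots+\Sigma(M_d|I)$. The dimension of this sum is the largest dimension of a flag sum of the $M_i|I$. Hence $I$ is independent for the product exactly when it is spanned. \qed

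\section{Networks on Bergman fans}\label{sec:networks}
In this section we develop the analogue of a direction network and compare a network with its turned copies.

\subsection{Rank and realizations}
A \emph{network} on $M$ is a rational subspace $S\subseteq\R^E$ that contains $\one$. Its \emph{rank} is
\[
\rk_M(S)=\max_\F\ \dim\,(V_\F+S)/S .
\]
A flag that achieves this maximum is \emph{regular} for $S$. The \emph{realization space} of $S$ is
\[
Y_M(S)=\bigcup_{\F\text{ regular for }S}\sigma_\F\cap S .
\]
It is a finite union of rational cones, so its rational points are dense in it. We drop the subscript when the matroid is clear. A realization \emph{collapses} each of its upper level sets.

\begin{prop}\label{prop:real}
Let $S$, $S'$ and $T$ be networks on $M$.
\begin{enumerate}
\item[(a)] $\dim Y(S)=r-\rk(S)$.
\item[(b)] If $S\subseteq S'$, then $Y(S)\subseteq Y(S')$.
\item[(c)] If $Y(S)\subseteq T\subseteq S$, then $\rk(T)=\rk(S)$ and $Y(T)=Y(S)$.
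\end{enumerate}
\end{prop}

We first derive the consequences we need. The proof is in Section \ref{sec:realproof}.

\subsection{Turning a network}
Fix matroids $M_1,\dots,M_d$ on $E$. For a network $S\subseteq\R^E$ and signs $\eps\in\{\pm1\}^d$, define a network on $M_1\oplus\cdots\oplus M_d$ by
\[
S^\eps=\{(x_1,\dots,x_d):\ \eps_1x_1+\cdots+\eps_dx_d\in S\}.
\]
We write $S^+$ when all the signs are positive. For $d=2$, we write $S^-$ when the signs are opposite. For every $\eps$,
\begin{equation}\label{eq:signs}
\rk(S^\eps)=\max_W\ \dim\,(W+S)/S,
\end{equation}
where $W$ runs over the flag sums. Call $S$ \emph{deficient} if $W+S\ne\R^E$ for every flag sum $W$. Every flag sum contains $\one$, so $E$ is spanned exactly when $\R\one$ is not deficient.

\begin{lemma}\label{lem:through}
Let $S\subseteq S'$ be networks, with $S'$ not deficient, and let $(y_1,\dots,y_d)\in Y(S^\eps)$. Then there are flags $\F_i$ with $y_i\in\sigma_{\F_i}$ whose sum $W$ satisfies $W+S'=\R^E$.
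\end{lemma}
\begin{proof}
By Proposition \ref{prop:real}(b), the point lies in $Y((S')^\eps)$. So it lies in a product cone that is regular for $(S')^\eps$. By \eqref{eq:signs}, the corresponding flag sum has $W+S'=\R^E$.
\end{proof}

\begin{prop}\label{prop:turn}
Let $S$ be an inclusion-maximal deficient network. Then, for every choice of signs,
\[
Y(S^\eps)=Y_{M_1}(S)\times\cdots\times Y_{M_d}(S)
\qquad\text{and}\qquad
\sum_{i=1}^d\rk_{M_i}(S)=m-\dim S-1 .
\]
\end{prop}
\begin{proof}
For every rational $v\notin S$, the network $S+\R v$ is not deficient. Such a $v$ exists, so \eqref{eq:signs} gives $\rk(S^\eps)=m-\dim S-1$.

Let $(y_1,\dots,y_d)$ be a rational point of $Y(S^\eps)$, and suppose that some $y_i\notin S$. Apply Lemma \ref{lem:through} with $S'=S+\R y_i$. We get a flag sum $W$ with $y_i\in W$ and $W+S'=\R^E$. Then $W+S=\R^E$, which is impossible. By density of the rational points,
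\[
Y(S^\eps)\subseteq S\times\cdots\times S\subseteq S^\eps .
\]
By Proposition \ref{prop:real}(c), the networks $S^\eps$ and $S\times\cdots\times S$ have the same rank and the same realizations. A product cone is regular for the latter exactly when each factor is regular for $S$. Both formulas follow.
\end{proof}

\subsection{Intersection theory}
For the rest of this section we work modulo $\one$. There $\Sigma=\Sigma(M)$ has dimension $n=r-1$, and it is balanced with all weights equal to one. A \emph{cycle} is a balanced rational fan of pure dimension with real weights, taken up to refinement. It is \emph{effective} if its weights are nonnegative. Stable intersection is a commutative and associative product on cycles \cite{FS,JY}. We give rational subspaces weight one, and we use the following published results.

\begin{itemize}
\item[(I1)] Let $C$ be an effective cycle and $H$ a rational subspace. Then $H\cdot C$ is effective, and it is either zero or of dimension $\dim C-\operatorname{codim}H$. Its support is the union of the sets $\sigma\cap H$, over the maximal cones $\sigma$ of the support of $C$ for which $\operatorname{span}\sigma+H$ is the whole space. A product of rational hyperplanes is a positive multiple of their intersection if they are independent, and is zero otherwise. See \cite[Section 3.6]{MS} and \cite{JY}.

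\item[(I2)] Let $\Delta$ be a complete, projective, simplicial rational fan. A function $g$ that is linear on each cone of $\Delta$ has a divisor $[g]$, a cycle of codimension one that depends linearly on $g$. If a rational hyperplane $\ker\lambda$ is a union of cones of $\Delta$, then $[\,|\lambda|\,]$ is a positive multiple of it. Let $C$ be a $j$-dimensional cycle on $\Delta$. Then $C$ is determined by the numbers $\deg([g_1]\cdots[g_j]\,C)$. These are positive if $C$ is effective and nonzero and the $g_i$ are strictly convex on $\Delta$. See \cite{FS}.

\item[(I3)] Suppose also that $\Delta$ refines the braid fan and that $n\ge2$. If $g_3,\dots,g_n$ are convex, then the symmetric bilinear form
\[
(g,g')\longmapsto\deg\bigl([g][g'][g_3]\cdots[g_n]\,\Sigma\bigr)
\]
has at most one positive eigenvalue. For strictly convex $g_i$, this is the mixed Hodge--Riemann relation in degree one. The Hodge--Riemann relations were proved for Bergman fans in \cite{AHK}. Their mixed form holds on every such subdivision by \cite[Theorem 1.6 and Section 5]{ADH}. The convex case follows by taking limits.
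\end{itemize}

\begin{lemma}\label{lem:exchange}
Let $H_1,\dots,H_{k-1},H,H'$ be rational hyperplanes, and put $Q=H_1\cdots H_{k-1}\cdot\Sigma$. Suppose that $C=H\cdot Q$ and $C'=H'\cdot Q$ are nonzero, while $H\cdot H'\cdot Q=0$. Then $C$ and $C'$ have the same support.
\end{lemma}
\begin{proof}
Both cycles have dimension $j=n-k$. If $j=0$, both supports are the origin, so assume that $j\ge1$. Choose a projective simplicial fan $\Delta$ that refines the arrangement formed by the braid hyperplanes and the given ones. Each given hyperplane is then the divisor of a convex function on $\Delta$. Write $H=[h]$ and $H'=[h']$.

Fix strictly convex $g_2,\dots,g_j$. By (I3), the form
\[
\langle g,g'\rangle=\deg\bigl([g][g'][g_2]\cdots[g_j]\,Q\bigr)
\]
has at most one positive eigenvalue. Hence an isotropic subspace has dimension at most one modulo the radical. We have $\langle h,h\rangle=\langle h',h'\rangle=0$ by (I1), and $\langle h,h'\rangle=0$ by hypothesis. So the functionals $\langle h,\cdot\rangle$ and $\langle h',\cdot\rangle$ are linearly dependent.

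For strictly convex $g_1,\dots,g_j$, consider the ratio
\[
\frac{\deg([g_1]\cdots[g_j]\,C')}{\deg([g_1]\cdots[g_j]\,C)},
\]
which is defined and positive by (I2). We have just shown that it does not depend on $g_1$. By symmetry, it is a constant $c>0$. The strictly convex functions span all the piecewise linear functions on $\Delta$, so $C'=cC$ by (I2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:real}}\label{sec:realproof}
Let $k=\rk(S)$, and let $U$ be the space of rational linear functionals that vanish on $S$. Then $k$ is the largest number of members of $U$ that are linearly independent on some $V_\F$. Call a tuple $\Lambda=(\lambda_1,\dots,\lambda_k)\in U^k$ \emph{good} if it is independent on some $V_\F$.

For good $\Lambda$, put $C_\Lambda=\ker\lambda_1\cdots\ker\lambda_k\cdot\Sigma$. Let $Y_\Lambda\subseteq\R^E$ be the preimage of its support. By (I1), $Y_\Lambda$ has dimension $r-k$. It is the union of the sets $\sigma_\F\cap\bigcap_i\ker\lambda_i$, over the flags for which $\Lambda$ is independent on $V_\F$.

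\paragraph{The sets $Y_\Lambda$ cover $Y(S)$}
Let $0\ne\lambda\in U$. No $k+1$ members of $U$ are independent on any $V_\F$, so
\begin{equation}\label{eq:vanish}
\ker\lambda\cdot C_\Lambda=0 .
\end{equation}
By (I1), applied now to $C_\Lambda$, the functional $\lambda$ vanishes on every maximal cone of its support. Hence $Y_\Lambda\subseteq S$. A flag is regular exactly when some good tuple is independent on its span. Therefore $Y(S)=\bigcup_\Lambda Y_\Lambda$.

\paragraph{The sets $Y_\Lambda$ are all equal}
If two good tuples differ in one entry, their sets agree, by \eqref{eq:vanish} and Lemma \ref{lem:exchange}. Now let $\Lambda$ and $\Lambda'$ be any two good tuples. For each $j$, the condition that $(\mu_1,\dots,\mu_j,\lambda_{j+1},\dots,\lambda_k)$ is good defines a nonempty Zariski-open set of $\mu\in U^k$. The same holds for $\Lambda'$. Choose $\mu$ in all of these sets. Then both $\Lambda$ and $\Lambda'$ are joined to $\mu$ by changing one entry at a time through good tuples. Thus
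\begin{equation}\label{eq:any}
Y(S)=Y_\Lambda\qquad\text{for every good }\Lambda .
\end{equation}
This proves (a).

\paragraph{Proof of (b)}
It suffices to treat $\dim S'=\dim S+1$. Then $\rk(S')$ is $k$ or $k-1$. In the first case, a good tuple for $S'$ is good for $S$, and \eqref{eq:any} gives $Y(S')=Y(S)$. In the second case, every flag that is regular for $S$ is regular for $S'$, so $Y(S)\subseteq Y(S')$.

\paragraph{Proof of (c)}
It suffices to treat $\dim T=\dim S-1$, and then to repeat along a chain of networks. Suppose that $\rk(T)=k+1$, and let $\F$ be regular for $T$. Then $\F$ is regular for $S$. So there are a good tuple $\Lambda$ for $S$ and a rational functional $\lambda$ vanishing on $T$ that together are independent on $V_\F$. By (I1), $\ker\lambda\cdot C_\Lambda\ne0$.

On the other hand, $Y_\Lambda=Y(S)\subseteq T\subseteq\ker\lambda$. So (I1) also says that this product is zero, a contradiction. Hence $\rk(T)=k$, and $Y(T)=Y(S)$ by the first case of (b). \qed

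\section{Equal factors}\label{sec:equal}
In this section we prove Theorem \ref{th:flag}. By Lemma \ref{lem:trace}, it is enough to show that $E$ is spanned if and only if
\begin{equation}\label{eq:count}
|F|\le d\,(r(F)-1)+1\qquad\text{for all nonempty }F\subseteq E .
\end{equation}

\subsection{The Maxwell direction}
By Lemma \ref{lem:trace}, the projection of a flag sum to $\R^F$ is a sum of $d$ spaces of dimension at most $r(F)$. All of them contain $\one_F$. So the projection has dimension at most $d(r(F)-1)+1$, and \eqref{eq:count} is necessary.

\subsection{The Laman direction}
Suppose that \eqref{eq:count} holds but $E$ is not spanned, with $m$ as small as possible. Then $m\ge2$, and every proper subset of $E$ is spanned. The network $\R\one$ is deficient. Extend it to a maximal deficient network $S$.

\paragraph{Finding a collapsed set}
By Proposition \ref{prop:turn} and \eqref{eq:count},
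\[
d\cdot\rk_M(S)=m-\dim S-1\le m-2<d\,(r-1).
\]
So $\rk_M(S)\le r-2$, and $\dim Y_M(S)\ge2$ by Proposition \ref{prop:real}(a). Choose a non-constant $y\in Y_M(S)$. Let $F$ be the set on which $y$ attains its maximum. It is a nonempty proper subset of $E$.

\paragraph{Collapsing it in every factor}
By Proposition \ref{prop:turn}, the point $(y,\dots,y)$ is a realization of $S^+$. Pick $e\in F$. Since $E-e$ is spanned, the network $S+\R\one_{\{e\}}$ is not deficient. Lemma \ref{lem:through} gives flags $\F_1,\dots,\F_d$ with $y\in\sigma_{\F_i}$ for all $i$, whose sum $W$ satisfies
\[
W+S+\R\one_{\{e\}}=\R^E .
\]
Each of these flags contains $F$, because $F$ is an upper level set of $y$.

\paragraph{Rebuilding the collapsed set}
The proper subset $F$ is spanned. By Lemma \ref{lem:replace}, some flag sum $W'$ contains $W+\R^F$. Since $\one_{\{e\}}\in\R^F$, we get $W'+S=\R^E$. This contradicts the deficiency of $S$. \qed

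\section{Two matroids}\label{sec:two}
In this section we prove Theorem \ref{th:flagtwo}. The main case is that of two copies of $M$ and one partition matroid. For a partition of $E$, let $R$ be the space of vectors that are constant on each block. Let $c(F)$ be the number of blocks that meet $F$.

\begin{prop}\label{prop:partition}
Suppose that
\begin{equation}\label{eq:colored}
|F|\le r^{(2)}(F)+c(F)-1\qquad\text{for all nonempty }F\subseteq E .
\end{equation}
Then $M$ has flags $\F_1$ and $\F_2$ with $V_{\F_1}+V_{\F_2}+R=\R^E$.
\end{prop}

We also need Bernstein's theorem \cite{B} in its combinatorial form. It has a short proof in our setting.

\begin{lemma}\label{lem:bern}
If $|F|\le r_M(F)+r_N(F)-1$ for all nonempty $F\subseteq E$, then $E$ is spanned for the pair $M,N$.
\end{lemma}
\begin{proof}
Take a counterexample with $m$ minimal. The network $D=\R\one$ is deficient, so $\rk(D^-)\le m-2$. By Proposition \ref{prop:real}(a),
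\[
\dim Y(D^-)\ge r_M(E)+r_N(E)-m+2\ge3 .
\]
So $D^-$ has a realization $(\alpha,\beta)$ with $\alpha$ non-constant. Since $\beta-\alpha$ is constant, $\alpha$ and $\beta$ attain their maxima on the same proper subset $F$.

Pick $e\in F$. The network $D+\R\one_{\{e\}}$ is not deficient, by minimality. Lemma \ref{lem:through} gives two flags through $F$ whose sum $W$ has $W+\R\one_{\{e\}}=\R^E$. Lemma \ref{lem:replace} now shows that $E$ is spanned, a contradiction.
\end{proof}

\subsection{Proof that Proposition \ref{prop:partition} implies Theorem \ref{th:flagtwo}}
As before, it is enough to decide when $E$ itself is spanned.

\paragraph{The Maxwell direction}
A flag sum is $W+W'$, where $W$ comes from the copies of $M$ and $W'$ from the copies of $N$. By Theorem \ref{th:flag}, the projections of $W$ and $W'$ to $\R^F$ have dimension at most $r_M^{(a)}(F)$ and $r_N^{(b)}(F)$. Both contain $\one_F$. So if $E$ is spanned, then
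\begin{equation}\label{eq:ab}
|F|\le r_M^{(a)}(F)+r_N^{(b)}(F)-1\qquad\text{for all nonempty }F\subseteq E .
\end{equation}

\paragraph{The Laman direction}
Assume \eqref{eq:ab}. The case $a=b=1$ is Lemma \ref{lem:bern}.

Let $a=2$ and $b=1$; the case $a=1$, $b=2$ is symmetric. Apply Lemma \ref{lem:bern} to $M^{(2)}$ and $N$. It gives flags $\mathcal G$ of $M^{(2)}$ and $\mathcal H$ of $N$ with $V_{\mathcal G}+V_{\mathcal H}=\R^E$. The space $R=V_{\mathcal H}$ comes from a partition. Projecting to $\R^F$ and using Lemma \ref{lem:trace} gives \eqref{eq:colored}. Proposition \ref{prop:partition} now shows that $E$ is spanned.

Finally, let $a=b=2$. Consider $M\oplus N$ on two copies of $E$, with the two copies of each element forming a block. The union of an independent set of $M^{(2)}$ and one of $N^{(2)}$ is independent in $(M\oplus N)^{(2)}$. So \eqref{eq:colored} holds for a nonempty set $F\sqcup F'$ provided that
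\[
|F\cap F'|\le r_M^{(2)}(F)+r_N^{(2)}(F')-1 .
\]
This follows from \eqref{eq:ab} if $F\cap F'\ne\emptyset$, and it is clear otherwise. Proposition \ref{prop:partition} gives $W$ and $W'$ such that $W\times W'$ and the diagonal together span $\R^E\times\R^E$. Applying $(x,x')\mapsto x-x'$ gives $W+W'=\R^E$. \qed

\subsection{Proof of Proposition \ref{prop:partition}}
Take a counterexample with $m$ minimal and, subject to this, with $r=r(E)$ maximal. Then $R$ is deficient for two copies of $M$. Let $S\supseteq R$ be a maximal deficient network.

We study the direction network $R^-$ on $M\oplus M$. Put $Y=Y(R^-)$. By Propositions \ref{prop:real}(b) and \ref{prop:turn},
\begin{equation}\label{eq:YS}
Y\subseteq S\times S\qquad\text{and}\qquad 2\rk_M(S)=m-\dim S-1 .
\end{equation}
Since $R$ is deficient, $\rk(R^-)\le m-c(E)-1$. Hence
\begin{equation}\label{eq:dimY}
\dim Y\ge 2r-m+c(E)+1 .
\end{equation}
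We will show that $Y$ is too small for \eqref{eq:dimY} to hold.

\paragraph{Cutting the matroid}
For a nonempty proper subset $A$ with complement $B$, define
\[
M_A=M|A\oplus M|B,\qquad \mu_A(x,x')=\one_Bx+\one_Ax' .
\]
The rank function of $M_A$ is at least that of $M$, so $M_A$ also satisfies \eqref{eq:colored}.

\begin{lemma}\label{lem:cut}
Suppose that $\mu_A(Y)\subseteq S$. Suppose also that there is a point $(\alpha,\beta)\in Y$ such that every product cone $\sigma_{\F_1}\times\sigma_{\F_2}$ containing it is mapped by $\mu_A$ into $\Sigma(M)+S$. Then $M_A$, with the same partition, is also a counterexample.
\end{lemma}
\begin{proof}
Let $T=\mu_A^{-1}(S)$, a network on $M\oplus M$. Lemma \ref{lem:trace} gives $\rk(T)=\rk_{M_A}(S)$. Since $Y\subseteq T$, parts (c) and (b) of Proposition \ref{prop:real} give
\[
Y=Y(R^-\cap T)\subseteq Y(T).
\]
So $(\alpha,\beta)$ lies in a product cone that is regular for $T$. The image of that cone in $\R^E/S$, under $\mu_A$, has dimension $\rk(T)$. By hypothesis it lies in the image of $\Sigma(M)$, which has dimension $\rk_M(S)$. Therefore $\rk_{M_A}(S)\le\rk_M(S)$.

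By \eqref{eq:YS}, every sum $W$ of two flags of $M_A$ now has
\[
\dim(W+S)\le\dim S+2\rk_M(S)=m-1 .
\]
Since $R\subseteq S$, we get $W+R\ne\R^E$.
\end{proof}

\paragraph{Every realization has $\beta-\alpha$ constant}
Suppose that $(\alpha,\beta)\in Y$ and that $\beta-\alpha$ is not constant. Choose a number $\tau$ strictly between two consecutive values of $\beta-\alpha$, and let
\[
A=\{e:\beta_e-\alpha_e<\tau\}.
\]
Since $\beta-\alpha\in R$, the set $A$ is a union of blocks. So multiplication by $\one_A$ preserves $R$. For $(x,x')\in Y$, it follows from \eqref{eq:YS} that $\mu_A(x,x')=x+\one_A(x'-x)$ lies in $S$.

Now let $(x,x')$ lie in a product cone that contains $(\alpha,\beta)$. For large $t$,
\[
\min\bigl(x+t\alpha,\ x'+t(\beta-\tau\one)\bigr)=\mu_A(x,x')+t\bigl(\alpha+\one_A(\beta-\alpha-\tau\one)\bigr).
\]
The left side lies in $\Sigma(M)$, which is closed under minimum. The last term on the right lies in $S$. So Lemma \ref{lem:cut} applies, and $M_A$ is a counterexample.

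However, the proposition holds for $M|A$ and for $M|B$, by the minimality of $m$. Since $A$ is a union of blocks, it then holds for their direct sum $M_A$. This is a contradiction.

\paragraph{Every collapsed set is a union of components}
Let $(\alpha,\beta)\in Y$, and let $A\ne E$ be an upper level set of $\alpha$. By the previous step, $A$ is also an upper level set of $\beta$. Hence a regular product cone through $(\alpha,\beta)$ contains $(\one_A,\one_A)$. This point lies in $R^-$, so it lies in $Y$. By \eqref{eq:YS}, $\one_A\in S$. For $(x,x')\in Y$ the difference $x'-x$ is constant, so again $\mu_A(x,x')=x+\one_A(x'-x)\in S$.

We apply Lemma \ref{lem:cut} at the point $(\one_A,\one_A)$. A product cone through it comes from flags $\F_1$ and $\F_2$ that both contain $A$. Let $(x,x')$ lie in this cone, and let $t$ be large. Each upper level set of $\mu_A(x,x')+t\one_A$ is a member of $\F_2$ contained in $A$, or a member of $\F_1$ containing $A$. So this vector lies in $\Sigma(M)$, and $\mu_A(x,x')\in\Sigma(M)+S$.

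Thus $M_A$ is a counterexample. By the maximality of $r$, we have $r(A)+r(B)=r$. This means that $A$ is a union of connected components of $M$.

\paragraph{The final count}
Let $M$ have $\kappa$ connected components. For every $(\alpha,\beta)\in Y$, we have shown that $\alpha$ is constant on each component and that $\beta-\alpha$ is constant. So $\dim Y\le\kappa+1$, and \eqref{eq:dimY} gives
\[
m\ge2r-\kappa+c(E).
\]
Partitioning $E$ into its components in \eqref{eq:rank} gives $r^{(2)}(E)\le2r-\kappa$. Then \eqref{eq:colored} gives $m\le2r-\kappa+c(E)-1$, a contradiction. \qed

\section{Infinitesimal rigidity of box frameworks}\label{sec:box}
Let $G$ be a loopless graph with $n\ge2$ vertices, placed at points $p_i=(p_i^1,\dots,p_i^d)$. Up to sign, the edge $ij$ measures $\prod_{s=1}^d(p_j^s-p_i^s)$. Taking the logarithmic differential, we see that the infinitesimal motions are the solutions of
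\begin{equation}\label{eq:inf}
\sum_{s=1}^d\frac{v_j^s-v_i^s}{p_j^s-p_i^s}=0\qquad\text{for all edges }ij .
\end{equation}
Translations and volume-preserving diagonal maps give a space of trivial motions of dimension $2d-1$. The framework is \emph{infinitesimally rigid} if there are no others, that is, if \eqref{eq:inf} has rank $dn-2d+1$. It is \emph{minimally} so if, in addition, the equations are independent.

\subsection{Proof of Theorem \ref{th:box}}
Let $L\subseteq\C^{E}$ be the space of vectors $(x_j-x_i)_{ij\in E}$. Its matroid $M$ is the graphic matroid of $G$. The measurement map parameterizes the $d$-th Hadamard power of $L$. In characteristic zero, the algebraic matroid of the image is the row matroid of the Jacobian at a generic point. Real points are Zariski dense, so this is the row matroid of \eqref{eq:inf} for a generic framework. By Theorem \ref{th:power}, it is $M^{(d)}$.

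For a connected subgraph on $n'\ge2$ vertices, $dr-d+1$ equals $dn'-2d+1$. Both the count \eqref{eq:count} and the count in the theorem follow for disconnected subgraphs by summing over the components. So the two counts are equivalent. \qed

\paragraph{Remark}
Theorem \ref{th:power} requires only the matroids of the factors to agree, and this allows forced symmetry. Let $\mathbb Z/k\mathbb Z$ act diagonally on $\C^d$ by primitive $k$-th roots of unity $\zeta_1,\dots,\zeta_d$ with product $1$. In the colored quotient graph, an edge $ij$ of color $\gamma$ measures $\prod_s(\zeta_s^\gamma p_j^s-p_i^s)$. Exclude loops of color $0$. Then each of the $d$ families of linear forms represents the frame matroid of the colored graph \cite{Z}. So the measurements are independent if and only if every subgraph without isolated vertices satisfies
\[
m'\le dn'-(d-1)c'-(2d-1)c_0' .
\]
Here $c_0'$ counts the components in which every cycle has total color zero, and $c'$ counts the other components. For $d=2$, this is the cone-Laman count of \cite{MT}.

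\paragraph{Remark}
Suppose that the matroid of $L$ is simple and that $m\ge2$. By Theorem \ref{th:power}, the least number of points of $L$ needed to write a generic vector as a product is
\[
\max_{F\subseteq E,\ |F|\ge2}\left\lceil\frac{|F|-1}{r(F)-1}\right\rceil .
\]
This is the generic Hadamard rank of $L$; see \cite{ABO} for this notion. For the complete graph on $n\ge3$ vertices it is $\lceil(n+1)/2\rceil$. The Bergman fan of that graph consists of the negatives of the functions that satisfy the ultrametric inequality \cite{AK}. Tropicalizing as in Section \ref{sec:trop}, we find that every real function on the pairs of an $n$-element set is a sum of $\lceil(n+1)/2\rceil$ such functions. Almost every function needs this many.

\paragraph{Remark}
We do not know whether Theorem \ref{th:flagtwo} holds for all positive $a$ and $b$. The Maxwell direction does. The first case we leave open is $a=3$, $b=1$.

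\end{document}
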